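\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\cco}{\overline{\operatorname{co}}}
\DeclareMathOperator*{\wlim}{w-lim}

\numberwithin{equation}{section}

\title{Stability of direct integrals via random indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Ben Yaacov and Ibarlucía that an affine formula which is stable in almost every fibre of a measurable field of structures is stable in the direct integral.
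  The proof works with the double limit condition itself.
  It uses neither definability nor disintegration of types, and needs no reduction to separable structures.
  It also preserves constants, and shows directly that $\varepsilon$-stability passes from a continuous theory to its affine part.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \emph{affine logic}, which originates with Bagheri \cite{Bagheri} and was developed by Ben Yaacov, Ibarlucía and Tsankov \cite{BIT}, structures can be averaged.
A measurable field of structures has a \emph{direct integral}, in which the value of an affine formula is the integral of its values in the fibres.
Ben Yaacov and Ibarlucía \cite[\S3]{BI} proved that this operation preserves local stability: \emph{an affine formula that is stable in almost every fibre is stable in the direct integral}.
Stability in a structure means here Grothendieck's double limit property \cite{Grothendieck}, and no uniformity across the fibres is assumed.
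The purpose of this note is to give a simpler proof of their theorem, in the same generality.

The proof in \cite{BI}, the only one we know of for the full statement, has four stages.
Stability is first shown to be equivalent to mean-definability of types, by extending the formula to a separately continuous function on a product of convex type spaces.
A type over a separable direct integral is then disintegrated into a measurable family of types over the fibres.
Next, approximate definitions of these types are glued together measurably.
Finally, the general case is reduced to the separable one by shrinking the language, the fibres and the $\sigma$-algebra.

Several related results were proved by other means.
Krivine and Maurey \cite{KM} showed that $L^p(E)$ is stable when $E$ is a stable Banach space and $1 \leq p < \infty$, and Garling \cite{Garling}, following Aldous \cite{Aldous}, represented the types of such spaces by random measures.
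Stability of the randomisation of a stable theory is due to Ben Yaacov and Keisler \cite{BK}; see also Khanaki and Pourmahdian \cite{KP}.
That the double limit property passes to convex hulls is a form of Krein's theorem, applied to Keisler measures by d'Elbée and Gannon \cite{DG}.
Its quantitative versions are due to Fabian, Hájek, Montesinos and Zizler \cite{FHMZ} and to Cascales, Marciszewski and Raja \cite{CMR}.

All the work is done in Section~\ref{sec:DoubleLimit}, which involves no logic.
Given a bounded matrix of measurable functions, we form its two iterated limits in the weak topology of $L^2$, and compare them at a single point $\omega$.
At that point, we draw a convergent sequence of rows and, independently, a convergent sequence of columns, so that the two numbers to be compared are the expected iterated limits of the resulting matrix.
If the fibre at $\omega$ is stable, they are therefore equal.

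The two lemmas that provide these sequences are standard, and we include their proofs.
Combining barycentres with dominated convergence is the classical route to Krein's theorem, also taken in \cite[\S1]{BI}, and our measures play the part of the random measures of Aldous and Garling.
The economy lies in how they are used: they need not depend measurably on $\omega$, and the formula is only ever evaluated at elements of the fibre, so it need not be extended to any space of types.

In Section~\ref{sec:DirectIntegrals} we read off the theorem on direct integrals (Theorem~\ref{thm:DirectIntegral}).
In Section~\ref{sec:AffinePart} we show, without using extremal models, that $\varepsilon$-stability passes from a continuous theory to its affine part.
This answers part of a question raised in \cite[\S4]{BI}.

\section{The double limit property and random indices}
\label{sec:DoubleLimit}

Let $\bI \subseteq \bR$ be a compact interval and $D$ a countable set.
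The cube $\bI^D$ is compact and metrisable in the product topology.
Integrals of $\bI^D$-valued maps are taken coordinatewise, and a \emph{linear form} is a finite linear combination of coordinates.
We need two textbook facts about the closed convex hull $\cco(S)$ of a non-empty set $S \subseteq \bI^D$.
\begin{itemize}
\item \emph{Separation.}
  If $x \in \bI^D$ and $\lambda(x) \leq \sup_S \lambda$ for every linear form $\lambda$ with rational coefficients, then $x \in \cco(S)$.
  This is the Hahn--Banach Theorem, since a strict separation inside the cube survives a small change of the finitely many coefficients.
\item \emph{Barycentres.}
  Every $x \in \cco(S)$ equals $\int z \, d\nu(z)$ for some Borel probability measure $\nu$ on $\overline{S}$.
  Indeed, these measures form a weak$^*$ compact convex set, so their barycentres form a compact convex set containing $S$.
\end{itemize}

\begin{lem}
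  \label{lem:RandomIndices}
  Let $(x_n)$ be a sequence in $\bI^D$ and let $x \in \cco\{x_n : n \in \bN\}$.
  Then there are $\bN$-valued random variables $(n_k : k \in \bN)$, on some probability space, such that $\lim_k x_{n_k}$ exists at every sample point and has expectation $x$.
\end{lem}
\begin{proof}
  Let $K$ be the closure of $\{x_n : n \in \bN\}$, with a compatible metric $d$, and let $\nu$ be a probability measure on $K$ with barycentre $x$.
  For $z \in K$, let $n_k(z)$ be the least $n$ such that $d(x_n,z) < 2^{-k}$.
  Each $n_k$ is a Borel function on $(K,\nu)$, and $x_{n_k(z)} \to z$.
\end{proof}

We now fix a probability space $(\Omega,\mu)$ and a non-principal ultrafilter $\cU$ on $\bN$.
The $\bI$-valued functions form a bounded closed convex subset of the Hilbert space $L^2(\mu)$, hence a weakly compact one.
Every sequence $(g_n)$ of such functions thus has a weak limit along $\cU$.
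We denote by $\wlim_n g_n$ a measurable representative $\Omega \to \bI$ of this limit, and use the same notation, coordinatewise, for maps into $\bI^D$.

\begin{lem}
  \label{lem:WeakLimit}
  Let $X_n\colon \Omega \to \bI^D$ be measurable and let $X = \wlim_n X_n$.
  Then $X(\omega) \in \cco\{X_n(\omega) : n \in \bN\}$ for almost every $\omega$.
\end{lem}
\begin{proof}
  Given a linear form $\lambda$, let $h = \sup_n \lambda(X_n)$ and $Z = \{\lambda(X) > h\} \subseteq \Omega$.
  Then
  \begin{gather*}
    \int_Z \lambda(X) \, d\mu = \lim_{n \to \cU} \int_Z \lambda(X_n) \, d\mu \leq \int_Z h \, d\mu,
  \end{gather*}
  so $Z$ is null.
  Discard these sets for the countably many rational $\lambda$, and apply separation.
\end{proof}

\begin{dfn}
  Let $A$ and $B$ be non-empty sets.
  The \emph{defect} of a function $\varphi\colon A \times B \to \bI$ is
  \begin{gather*}
    \gamma(\varphi) = \sup \, \Bigl| \lim_n \lim_m \varphi(a_n,b_m) - \lim_m \lim_n \varphi(a_n,b_m) \Bigr|,
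  \end{gather*}
  where $(a_n)$ and $(b_m)$ range over the sequences in $A$ and $B$, repetitions allowed, for which all these limits exist.
  The \emph{double limit property} is the condition $\gamma(\varphi) = 0$.
\end{dfn}

If only the inner limits $r_k = \lim_\ell \varphi(a_k,b_\ell)$ and $s_k = \lim_\ell \varphi(a_\ell,b_k)$ are known to exist, we still have
\begin{gather}
  \label{eq:InnerLimits}
  \limsup_k |r_k - s_k| \leq \gamma(\varphi).
\end{gather}
To see this, pass to a subsequence of the pairs $(a_k,b_k)$ that realises the upper limit and along which $r_k$ and $s_k$ converge; the inner limits are unaffected.

\begin{thm}
  \label{thm:Integral}
  Let $\varphi_\omega\colon A \times B \to \bI$, for $\omega \in \Omega$, be such that $\omega \mapsto \varphi_\omega(a,b)$ is measurable for all $a,b$, and let
  \begin{gather*}
    \varphi(a,b) = \int_\Omega \varphi_\omega(a,b) \, d\mu(\omega).
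  \end{gather*}
  Let $\varepsilon \geq 0$.
  If $\gamma(\varphi_\omega) \leq \varepsilon$ for almost every $\omega$, then $\gamma(\varphi) \leq \varepsilon$.
\end{thm}
\begin{proof}
  Take sequences $(a_n)$ and $(b_m)$ along which both iterated limits of $\varphi$ exist.
  Let $f_{n,m}(\omega) = \varphi_\omega(a_n,b_m)$, and define
  \begin{align*}
    u_n &= \wlim_m f_{n,m}, & u &= \wlim_n u_n, \\
    v_m &= \wlim_n f_{n,m}, & v &= \wlim_m v_m.
  \end{align*}
  Integration is weakly continuous, so the two iterated limits of $\varphi(a_n,b_m)$ are $\int u \, d\mu$ and $\int v \, d\mu$.
  It will suffice to show that $|u - v| \leq \varepsilon$ almost everywhere.

  Prefix each row and each column of the matrix $(f_{n,m})$ with its own weak limit:
  \begin{align*}
    X_n &= (u_n, f_{n,0}, f_{n,1}, \ldots), & \wlim_n X_n &= (u, v_0, v_1, \ldots), \\
    Y_m &= (v_m, f_{0,m}, f_{1,m}, \ldots), & \wlim_m Y_m &= (v, u_0, u_1, \ldots).
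  \end{align*}
  For almost every $\omega$, we have $\gamma(\varphi_\omega) \leq \varepsilon$ and the conclusion of Lemma~\ref{lem:WeakLimit} holds for both sequences.
  Fix such an $\omega$ and evaluate everything there, so that $f_{n,m}$, $u_n$, $v_m$, $u$ and $v$ are now numbers.
  Lemma~\ref{lem:RandomIndices} provides random indices $(n_k)$ and $(m_k)$ such that $(X_{n_k})$ and $(Y_{m_k})$ always converge, and
  \begin{gather}
    \label{eq:Means}
    \bE \lim_k X_{n_k} = (u, v_0, v_1, \ldots),
    \qquad
    \bE \lim_k Y_{m_k} = (v, u_0, u_1, \ldots).
  \end{gather}
  We work on the product of the two probability spaces, so that the sequence $(n_k)$ is independent of the sequence $(m_k)$.

  Since the chosen columns and rows converge, the limits
  \begin{gather*}
    r_k = \lim_\ell f_{n_k,m_\ell},
    \qquad
    s_k = \lim_\ell f_{n_\ell,m_k}
  \end{gather*}
  exist at every sample point, and $\limsup_k |r_k - s_k| \leq \varepsilon$ by \eqref{eq:InnerLimits} applied to $\varphi_\omega$.
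  By \eqref{eq:Means}, $\bE \lim_\ell f_{n,m_\ell} = u_n$ for each fixed $n$, so independence gives $\bE r_k = \bE u_{n_k}$.
  By \eqref{eq:Means} again and dominated convergence, $\bE u_{n_k} \to u$.
  Symmetrically, $\bE s_k = \bE v_{m_k} \to v$.
  All these variables are uniformly bounded, so Fatou's Lemma yields
  \begin{equation*}
    |u - v| = \lim_k \, \bigl| \bE (r_k - s_k) \bigr| \leq \bE \limsup_k |r_k - s_k| \leq \varepsilon.
    \qedhere
  \end{equation*}
\end{proof}

\begin{rmk}
  The functions $u$ and $v$ are defined, and measurable, before any random indices are chosen.
  The indices only serve to verify an inequality between them, one point at a time.
  This is why no measurable selection or disintegration occurs, and why $(\Omega,\mu)$ can be arbitrary.
\end{rmk}

\section{Stability in a direct integral}
\label{sec:DirectIntegrals}

Let $\varphi(x,y)$ be an affine formula in a language $\cL$.
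In each $\cL$-structure $M$ it defines a function $\varphi^M\colon M^x \times M^y \to \bI$, where the compact interval $\bI$ depends on $\varphi$ alone.
By definition, $\varphi$ is \emph{stable in $M$} when $\gamma(\varphi^M) = 0$.

Measurable fields and their direct integrals are defined in \cite[\S8]{BIT}.
All we need to know is how formulas are evaluated in $M = \int_\Omega^\oplus M_\omega \, d\mu$.
Elements of $M$ are represented by sections $\omega \mapsto a(\omega) \in M_\omega$.
By Łoś's Theorem for direct integrals \cite[Thm.~8.11]{BIT}, for $a \in M^x$ and $b \in M^y$ we have
\begin{gather}
  \label{eq:Los}
  \varphi^M(a,b) = \int_\Omega \varphi^{M_\omega}\bigl( a(\omega), b(\omega) \bigr) \, d\mu(\omega),
\end{gather}
the integrand being measurable for the completion of $\mu$.

\begin{thm}[Ben Yaacov--Ibarlucía, for $\varepsilon = 0$]
  \label{thm:DirectIntegral}
  Let $\varphi(x,y)$ be an affine formula in an arbitrary language $\cL$.
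  Let $(M_\omega : \omega \in \Omega)$ be a measurable field of $\cL$-structures over an arbitrary probability space $(\Omega,\mu)$, with direct integral $M$, and let $\varepsilon \geq 0$.
  If $\gamma(\varphi^{M_\omega}) \leq \varepsilon$ for almost every $\omega$, then $\gamma(\varphi^M) \leq \varepsilon$.

  In particular, stability of $\varphi$ in almost every $M_\omega$ implies its stability in $M$.
\end{thm}
\begin{proof}
  Complete $\mu$, choose a representing section for each element of $M$, and define $\varphi_\omega(a,b) = \varphi^{M_\omega}\bigl( a(\omega), b(\omega) \bigr)$ on $M^x \times M^y$.
  Sequences of sections evaluate at $\omega$ to sequences in $M_\omega$, so $\gamma(\varphi_\omega) \leq \gamma(\varphi^{M_\omega})$.
  Conclude by \eqref{eq:Los} and Theorem~\ref{thm:Integral}.
\end{proof}

The criterion for stability in terms of extremal models follows as in \cite[\S4]{BI}.

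\begin{cor}
  If an affine formula is stable in all extremal models of an affine theory $T$, then it is stable in all models of $T$.
\end{cor}
\begin{proof}
  By \cite[Cor.~10.3]{BIT}, each model of $T$ admits an embedding, preserving the values of affine formulas, into a direct integral of extremal models of $T$.
  Apply Theorem~\ref{thm:DirectIntegral} to the latter.
\end{proof}

\section{Stability in the affine part of a theory}
\label{sec:AffinePart}

Let $\bT$ be a consistent theory in continuous logic, and let $\bT_\aff$ be its \emph{affine part}, consisting of the affine conditions true in all models of $\bT$.
For an affine formula $\varphi(x,y)$, let $\gamma_\bT(\varphi)$ be the supremum of $\gamma(\varphi^M)$ over all $M \vDash \bT$.
It is shown in \cite[\S4]{BI}, by way of extremal models, that $\gamma_\bT(\varphi) = 0$ implies $\gamma_{\bT_\aff}(\varphi) = 0$, and a more direct argument is asked for.
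Theorem~\ref{thm:Integral} supplies one.

\begin{cor}
  \label{cor:AffinePart}
  For every affine formula $\varphi(x,y)$ we have $\gamma_{\bT_\aff}(\varphi) = \gamma_\bT(\varphi)$.
\end{cor}
\begin{proof}
  Let $K \subseteq \bI^{\bN \times \bN}$ be the set of all matrices $\bigl( \varphi(a_n,b_m) \bigr)_{n,m}$ that occur in models of $\bT$.
  It is closed, by the Compactness Theorem, and $\gamma(z) \leq \gamma_\bT(\varphi)$ for each $z \in K$.
  If a linear form $\sum \lambda_{n,m} z_{n,m}$ is bounded above by $\alpha$ on $K$, then $\bT_\aff$ contains the condition
  \begin{gather*}
    \sup_{\bar{x},\bar{y}} \sum \lambda_{n,m} \varphi(x_n,y_m) \leq \alpha.
  \end{gather*}
  By separation, any matrix $w$ that occurs in a model of $\bT_\aff$ lies in $\cco(K)$, so $w = \int_K z \, d\nu(z)$ for some probability measure $\nu$.
  Theorem~\ref{thm:Integral}, applied over $(K,\nu)$, gives $\gamma(w) \leq \gamma_\bT(\varphi)$.
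  Hence $\gamma_{\bT_\aff}(\varphi) \leq \gamma_\bT(\varphi)$.
  The opposite inequality holds because models of $\bT$ are models of $\bT_\aff$.
\end{proof}

For $\varepsilon > 0$, the formula $\varphi$ is called \emph{$\varepsilon$-stable} in $\bT$ \cite[\S4]{BI} if no model of $\bT$ contains sequences $(a_i : i \in \bN)$ and $(b_i : i \in \bN)$ such that
\begin{gather}
  \label{eq:Order}
  \varphi(a_i,b_j) \geq \varphi(a_\ell,b_k) + \varepsilon
  \qquad \text{whenever } i < j \text{ and } k < \ell.
\end{gather}

\begin{cor}
  \label{cor:EpsilonStable}
  An affine formula is $\varepsilon$-stable in $\bT$ if and only if it is $\varepsilon$-stable in $\bT_\aff$.
\end{cor}
\begin{proof}
  By Corollary~\ref{cor:AffinePart}, it suffices to check that, for any theory $\bT$, the formula $\varphi$ fails to be $\varepsilon$-stable exactly when $\gamma_\bT(\varphi) \geq \varepsilon$.
  Given \eqref{eq:Order}, pass to a subsequence of the pairs $(a_i,b_i)$ along which both iterated limits exist; they differ by at least $\varepsilon$.

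  Conversely, let $\gamma_\bT(\varphi) \geq \varepsilon$ and $\delta > 0$.
  Some model contains sequences for which $r = \lim_i \lim_j \varphi(a_i,b_j)$ and $s = \lim_j \lim_i \varphi(a_i,b_j)$ satisfy $|r - s| > \varepsilon - \delta$.
  Along a sufficiently sparse subsequence, $\varphi(a_i,b_j)$ is within $\delta$ of $r$ for $i < j$, and within $\delta$ of $s$ for $i > j$.
  The first $N$ pairs, listed backwards if $r < s$, then satisfy \eqref{eq:Order} with $\varepsilon - 3\delta$ in place of $\varepsilon$.
  Since $N$ and $\delta$ are arbitrary, the Compactness Theorem yields \eqref{eq:Order} in a model of $\bT$.
\end{proof}

The question in \cite[\S4]{BI} also asks how to pass explicitly from a continuous condition witnessing $\varepsilon$-stability to an affine one, and what form the latter can take.
Our argument is not effective, and does not address this part.

\begin{thebibliography}{FHMZ05}

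\bibitem[Ald81]{Aldous}
D.~J. Aldous, \emph{Subspaces of $L^1$, via random measures}, Trans. Amer. Math. Soc. \textbf{267} (1981), 445--463.

\bibitem[Bag10]{Bagheri}
S.-M. Bagheri, \emph{A Łoś type theorem for linear metric formulas}, Math. Log. Q. \textbf{56} (2010), 78--84.

\bibitem[BI25]{BI}
I.~Ben~Yaacov and T.~Ibarlucía, \emph{Stability in affine logic}, arXiv:2503.10506.

\bibitem[BIT24]{BIT}
I.~Ben~Yaacov, T.~Ibarlucía, and T.~Tsankov, \emph{Extremal models and direct integrals in affine logic}, arXiv:2407.13344 (results numbered as quoted in \cite{BI}).

\bibitem[BK09]{BK}
I.~Ben~Yaacov and H.~J. Keisler, \emph{Randomizations of models as metric structures}, Confluentes Math. \textbf{1} (2009), 197--223.

\bibitem[CMR06]{CMR}
B.~Cascales, W.~Marciszewski, and M.~Raja, \emph{Distance to spaces of continuous functions}, Topology Appl. \textbf{153} (2006), 2303--2319.

\bibitem[dEG26]{DG}
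C.~d'Elbée and K.~Gannon, \emph{Measures and stability in a model, revisited}, arXiv:2601.00211.

\bibitem[FHMZ05]{FHMZ}
M.~Fabian, P.~Hájek, V.~Montesinos, and V.~Zizler, \emph{A quantitative version of Krein's theorem}, Rev. Mat. Iberoamericana \textbf{21} (2005), 237--248.

\bibitem[Gar82]{Garling}
D.~J.~H. Garling, \emph{Stable Banach spaces, random measures and Orlicz function spaces}, Probability measures on groups, Lecture Notes in Math., vol.~928, Springer, 1982, pp.~121--175.

\bibitem[Gro52]{Grothendieck}
A.~Grothendieck, \emph{Critères de compacité dans les espaces fonctionnels généraux}, Amer. J. Math. \textbf{74} (1952), 168--186.

\bibitem[KM81]{KM}
J.-L. Krivine and B.~Maurey, \emph{Espaces de Banach stables}, Israel J. Math. \textbf{39} (1981), 273--295.

\bibitem[KP24]{KP}
K.~Khanaki and M.~Pourmahdian, \emph{Simple models of randomization and preservation theorems}, arXiv:2408.15014.

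\end{thebibliography}

\end{document}
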